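# The family index forces bifurcation in variational problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The index of a family of linearizations is known to force bifurcation when its image under the $J$-homomorphism is nonzero. This gives criteria with values in finite groups. We show that for variational problems the $J$-homomorphism can be dispensed with. Over a sphere or disc of parameters, every nonzero self-adjoint family index forces bifurcation. Over an arbitrary compact connected polyhedron, every index of infinite order does. At an isolated degenerate parameter in the stable range, the criterion is necessary and sufficient. The proof uses higher Reidemeister torsion.

## 1. Introduction

### Known results

Linearized bifurcation theory asks which families of linear operators force bifurcation from a trivial branch, whatever the nonlinear terms are.

For general nonlinearities the answer is governed by the $J$-homomorphism. Alexander [Al] gave a sufficient condition at an isolated degenerate parameter, and Ize [Iz] gave necessary and sufficient conditions there. Pejsachowicz [P1] proved that $J(\operatorname{Ind}L)\ne0$ forces bifurcation. For elliptic boundary value problems parametrized by $S^q$ with $4\mid q$, he turned this into the condition that an integer $\mu$, computed from the principal symbols, is not divisible by a number $n(q)$ [P2].

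For variational problems with one parameter much more is true, as has been known since Krasnosel'skii. Any nonzero spectral flow forces bifurcation, whatever its parity (Fitzpatrick–Pejsachowicz–Recht [FPR], Pejsachowicz–Waterstraat [PW]). With several parameters, the criteria known to me are of three kinds.

* **Spectral flow along paths** [PoW, W]. A family index in odd K-theory is available, but only its degree-one part is used.
* **The ordinary index bundle** [SW]; see [SSW] for a relative version. For self-adjoint families it has order at most two. In particular the integer $\mu$ of [P2] vanishes.
* **The Conley index with parameters** [Ba]. It sees the negative eigenbundle of the Hessian only through its fibre homotopy type.

Thus the higher components of infinite order of the self-adjoint index have been used only through finite quotients. We prove that they force bifurcation with no divisibility condition.

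### Setting

Let $\Lambda$ be a compact connected polyhedron and let $X,Y,Z$ be real Banach spaces. Fix a bounded bilinear form $\langle\cdot,\cdot\rangle:Y\times X\to\mathbb R$ that separates the points of $X$.

A **variational problem** is a family of $C^1$ maps $(F_\lambda,G_\lambda):U\to Y\times Z$, $\lambda\in\Lambda$, on a neighbourhood $U$ of $0\in X$. The maps and their derivatives are jointly continuous in $(\lambda,u)$, and:

* **(V1)** $F_\lambda(0)=0$, $G_\lambda(0)=0$, and $(L_\lambda,B_\lambda)=(DF_\lambda(0),DG_\lambda(0))$ is Fredholm of index $0$.
* **(V2)** If $G_\lambda(u)=0$, then $\langle DF_\lambda(u)v,w\rangle$ is symmetric in $v,w\in\ker DG_\lambda(u)$.

This includes gradients of $C^2$ functionals with Fredholm Hessians on a Hilbert space, where $X=Y$ and $Z=0$. The functionals may be strongly indefinite.

It also includes the nonlinear elliptic boundary value problems of [P2] when they are Euler–Lagrange equations. There $X,Y,Z$ are Sobolev spaces of high order, the pairing is the $L^2$ product, $G$ is the boundary operator, and (V2) is Green's identity. The boundary conditions may be nonlinear and may depend on $\lambda$.

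A point $\lambda$ is a **bifurcation point** if $(\lambda,0)$ is a limit of solutions of $F=0$, $G=0$ with $u\neq0$. These points form a closed set $\mathrm{Bif}\subset\Lambda$.

Suppose that $(L_\lambda,B_\lambda)$ is invertible on a nonempty subpolyhedron $\Lambda_0$, for example at one point. In §2 we define the self-adjoint family index
$$\mathfrak m(L,B)\in KO^1(\Lambda,\Lambda_0)=[\Lambda/\Lambda_0,\,U/O].$$
It is a homotopy invariant of the linearization.

### Results

**Theorem A.** *A variational problem has a bifurcation point in each of the following cases.*

1. *The map $\mathfrak m(L,B):\Lambda/\Lambda_0\to U/O$ is nonzero on some homotopy group. In particular, if $(\Lambda,\Lambda_0)$ is $(S^q,\mathrm{pt})$ or $(D^q,S^{q-1})$, it suffices that $\mathfrak m(L,B)\neq0$.*
2. *The class $\mathfrak m(L,B)$ has infinite order.*

*Moreover, if $\Lambda$ is a closed smooth manifold and $\mathfrak m(L,B)^*:H^d(U/O;\mathbb Q)\to H^d(\Lambda;\mathbb Q)$ is nonzero for some $d\ge1$, then $\mathrm{Bif}$ has covering dimension at least $\dim\Lambda-d$.*

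The group $\pi_q(U/O)$ is $\mathbb Z$ for $q\equiv1\pmod4$, is $\mathbb Z/2$ for $q\equiv2,3\pmod 8$, and is zero otherwise. The case $q=1$ is the spectral flow theorem, and the groups $\mathbb Z/2$ are detected by $J$. The essentially new cases are $q=5,9,13,\dots$ and the rational classes of degree greater than one on general parameter spaces.

Next let $\Lambda=D^q$, with $(L_\lambda,B_\lambda)$ invertible for $\lambda\neq0$. Lyapunov–Schmidt reduction gives symmetric matrices $Q_\lambda$ for small $\lambda$, with $Q_0=0$ (see §5). Let $E^\pm$ be their positive and negative eigenbundles over a small sphere $S^{q-1}$. For $q=1$, "stably trivial" means "of constant rank".

**Theorem B.** *If $E^-$ is not stably trivial, then $0$ is a bifurcation point of every variational problem with linearization $(L,B)$. Conversely, if $E^-$ is stably trivial and both $E^\pm$ have rank at least $q$, then some variational problem with exactly this linearization has no bifurcation point.*

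For elliptic systems we obtain a criterion in terms of the principal symbol, as in [P2].

**Theorem C.** *Consider a smooth family of Euler–Lagrange systems on a closed manifold $\Sigma$, parametrized by a closed connected manifold $\Lambda$ and solved by $u=0$. Assume that the linearizations are elliptic and that one of them is invertible. Let $\mathcal E^+\to\Lambda\times S^*\Sigma$ be the positive eigenbundle of their principal symbols, and put*
$$\nu=\int_{S^*\Sigma}\operatorname{ch}(\mathcal E^+)\operatorname{Td}(T\Sigma\otimes\mathbb C)\in H^{\rm odd}(\Lambda;\mathbb Q).$$
*If $\nu\ne0$, there is a bifurcation point. If $\nu$ is nonzero in degree $d$, then $\dim\mathrm{Bif}\ge\dim\Lambda-d$.*

Section 6 contains a Dirichlet problem to which these results apply although the spectral flow, the index bundle and the $J$-invariant all vanish. It also gives a variational counterpart of the theorem of [P2] in which "$n(q)\nmid\mu$" becomes "$\mu\neq0$".

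### Method and scope

If there is no bifurcation, we construct a *smooth* bundle of cobordisms over the parameter space. Its fibre homotopy type gives the $J$-invariant. Its smooth structure also retains the Pontryagin classes of $E^-$, which Igusa's higher torsion [Ig] detects.

That smooth handle bundles retain these classes goes back to Hatcher, Waldhausen and Bökstedt [Bö]. Kragh [K] and Abouzaid–Courte–Guillermou–Kragh [ACGK] used this to study Gauss maps of exact Lagrangians; see also [AIS]. Their work suggested the present approach. The cubic term in §3 is a local version of the doubling trick of [ACGK], and Lemma 5 is a local form of the Giroux–Latour theorem on generating functions.

I do not decide the case of torsion indices that vanish on all homotopy groups. The nonlinearity constructed for Theorem B is $C^1$ and of finite rank, so it is not a differential operator.

## 2. The index and a finite-dimensional reduction

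Write points of $\mathbb C^n$ as $x+iy$. Let $\mathrm{Lag}(n)=U(n)/O(n)$ be the Lagrangian Grassmannian, with base point $i\mathbb R^n$. Stabilization by $\ell\mapsto\ell\oplus i\mathbb R$ gives $U/O$.

The Lagrangians transverse to $\mathbb R^n$ are the spaces $\{Sy+iy\}$ with $S$ symmetric, so they form a contractible set. Hence a map $\ell:\Lambda\to \mathrm{Lag}(n)$ that is transverse to $\mathbb R^n$ over $\Lambda_0$ defines a class $[\ell]\in KO^1(\Lambda,\Lambda_0)$.

For a linear map $e:\mathbb R^n\to Y$, define $P:X\to\mathbb R^n$ by $y\cdot Pu=\langle ey,u\rangle$. Call $e$ *admissible* if $P$ is injective on $K_\lambda=\ker(L_\lambda,B_\lambda)$ for every $\lambda$.

Admissible maps exist. The pairing separates the points of each $K_\lambda$, injectivity of the Fredholm operator $(L_\lambda,B_\lambda,P)$ is an open condition, and $\Lambda$ is compact. For admissible $e$, put
$$\ell_\lambda=\{Pv+iy:\ L_\lambda v=ey,\ B_\lambda v=0\}.$$

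**Lemma 1.** *The spaces $\ell_\lambda$ form a continuous family of Lagrangians, and $\ell_\lambda\cap\mathbb R^n=PK_\lambda$.*

*Proof.* The operator $(v,y)\mapsto(L_\lambda v-ey,B_\lambda v)$ has index $n$, so its kernel has dimension at least $n$. By admissibility, $(v,y)\mapsto Pv+iy$ is injective on this kernel. The image is isotropic, since
$$y\cdot Pv'=\langle L_\lambda v,v'\rangle=\langle L_\lambda v',v\rangle=y'\cdot Pv.$$
So the kernel has dimension exactly $n$, the operator is onto, and the kernels vary continuously. The last assertion follows by setting $y=0$. ∎

**Definition.** $\mathfrak m(L,B)=[\ell]$.

This does not depend on $e$. Replacing $e$ by $(e,0)$ stabilizes $\ell$. Two admissible maps of the same size are then joined by the piecewise linear admissible path through $(e,0)$, $(e,e')$, $(0,e')$, $(e',e')$, $(e',0)$. Applying the construction over $\Lambda\times[0,1]$ proves homotopy invariance.

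The vector bundle underlying $\ell$ represents the ordinary index bundle, so $\mathfrak m$ refines the invariant used in [P1, P2].

A **family of Lagrangian germs** over a compact space $\Lambda$ is the germ along $\Lambda\times\{0\}$ of a set $M\subset\Lambda\times\mathbb C^n$ that is, locally in $\lambda$, the image of a continuous family of $C^1$ Lagrangian embeddings $(\mathbb R^n,0)\to(\mathbb C^n,0)$.

By the inverse function theorem, $M_\lambda$ is the graph of a unique $C^1$ map over a ball in $T_0M_\lambda$, of radius independent of $\lambda$. This map and its derivative are jointly continuous. Hence such families can be pulled back, and glued along finite closed covers.

The *Gauss map* of $M$ is $\lambda\mapsto T_0M_\lambda$. We call $M$ **isolated** if $M\cap(\Lambda\times\mathbb R^n)=\Lambda\times\{0\}$ as germs.

**Lemma 2.** *If a variational problem has no bifurcation point, then $\ell$ is the Gauss map of an isolated family.*

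*Proof.* By the surjectivity proved in Lemma 1 and the implicit function theorem, the small solutions $(u,y)$ of
$$F_\lambda(u)=ey,\qquad G_\lambda(u)=0$$
form a continuous family of $n$-dimensional $C^1$ manifolds. Near the origin, $(u,y)\mapsto Pu+iy$ embeds them in $\mathbb C^n$, with tangent spaces $\ell_\lambda$ at $0$. The images are Lagrangian, by the computation in Lemma 1 with $DF_\lambda(u)$ in place of $L_\lambda$.

Their points on $\mathbb R^n$ are those with $y=0$, so they come from solutions of the problem. Since $\Lambda$ is compact and $\mathrm{Bif}$ is empty, some fixed ball in $X$ contains no nontrivial solution for any $\lambda$. ∎

**Lemma 3.** *Let $Q_\lambda$, $\lambda\in D^q$, be a continuous family of symmetric matrices, invertible on $S^{q-1}$. The class of $\operatorname{graph}Q=\{x+iQx\}$ in $\pi_q(U/O)$ vanishes if and only if the negative eigenbundle $E^-\to S^{q-1}$ is stably trivial.*

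*Proof.* Deform $Q$ to the family $Q_{r\theta}=r\operatorname{sign}(Q_\theta)$, $\theta\in S^{q-1}$, and then stretch the range of $r$ to $[0,\infty]$. Along the ray through $\theta$, the graph becomes the geodesic
$$e^{i\alpha}E^+_\theta\oplus e^{-i\alpha}E^-_\theta,\qquad0\le\alpha\le\pi/2.$$
This family of paths is the image of $E^-$ under Bott's equivalence $\mathbb Z\times BO\simeq\Omega(U/O)$ [Bo]. ∎

## 3. Families of functions with one critical point

We use two published results.

**(J)** For $p\equiv1,2\pmod8$, a vector bundle over $S^p$ whose sphere bundle is stably fibre homotopy trivial is stably trivial. This is due to Adams [Ad]; for $p=1,2$ it follows from Stiefel–Whitney classes.

**(T)** Let $j\ge1$. Let $C\to S^{4j}$ be a smooth bundle of compact orientable cobordisms, with lower boundary $\partial_0C$. There is a higher Franz–Reidemeister torsion class
$$\tau_{2j}(C,\partial_0C)\in H^{4j}(S^{4j};\mathbb R),$$
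which depends only on the smooth bundle pair and vanishes for trivial bundles. Suppose that $C$ has a fibrewise Morse function onto an interval, whose extreme levels are the two boundaries, with exactly one critical point in each fibre. If $\xi$ is the negative eigenbundle at that point, then
$$\tau_{2j}(C,\partial_0C)=\pm\tfrac12\,\zeta(2j+1)\,[\operatorname{ch}(\xi\otimes\mathbb C)]_{4j}.$$

This is Igusa's formula for Morse bundles [Ig, §6.2], with the constants $s_2=-s_1=\frac12(-1)^j\zeta(2j+1)$ of [Ig, §3]. His unipotence hypothesis holds because the base is simply connected.

**Proposition 4.** *Let $g_\lambda$, $\lambda\in D=D^q$, be a continuous family of $C^2$ functions on a fixed ball about $0\in\mathbb R^N$. Suppose that $0$ is the only critical point of every $g_\lambda$, and that it is nondegenerate for $\lambda\in\partial D$. Then the negative eigenbundle $E^-\to\partial D$ of the Hessian is stably trivial.*

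For interior $\lambda$ the critical point may be arbitrarily degenerate.

*Proof.* **Step 1: normalization.** We may assume $g_\lambda(0)=0$. Attach a collar to $D$. Along it, deform $g_\lambda$ linearly to its quadratic part. Then deform that part through nondegenerate forms to
$$|x_+|^2-|x_-|^2,\qquad x_\pm\in E^\pm_\lambda, \tag{1}$$
where $E^\pm$ are smooth, mutually orthogonal subbundles.

The critical point is nondegenerate throughout the collar. So on a smaller fixed ball it is still the only one. Rescale by $g\mapsto r^{-2}g(r\,\cdot)$. We may now assume that the ball is $|x|\le4$, and that for $\lambda$ near $\partial D$ the family is smooth and given by (1).

**Step 2: a bundle of cobordisms.** Choose smooth functions $\chi$ and $\beta$ on $S^N=\mathbb R^N\cup\{\infty\}$ such that

* $\chi=1$ for $|x|\le2$ and $\chi=0$ for $|x|\ge3$;
* $|\beta|\le1$, with $\beta=1$ for $|x|\le1$ and $\beta=-1$ for $|x|\ge2$.

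By compactness,
$$\delta=\min\{|\nabla g_\lambda(x)|:\lambda\in D,\ 1\le|x|\le2\}>0.$$
Fix $0<\varepsilon<1$ with $3\varepsilon\max|\nabla\beta|<\delta$. Define proper functions on $S^N\times\mathbb R$ by
$$h_\lambda(x,w)=\chi(x)g_\lambda(x)+\varepsilon\bigl(w^3-3\beta(x)w\bigr).$$

At a critical point we have $w^2=\beta(x)$, so $|x|<2$ and $|w|\le1$. The remaining equation is $\nabla g_\lambda(x)=3\varepsilon w\nabla\beta(x)$. The choice of $\varepsilon$ excludes $1\le|x|\le2$. For $|x|<1$ the equation reads $\nabla g_\lambda(x)=0$.

Hence $h_\lambda$ has exactly two critical points, $(0,1)$ and $(0,-1)$, with values $-2\varepsilon$ and $2\varepsilon$. In particular, $-3\varepsilon$ and $0$ are regular values of every $h_\lambda$.

Replace $\chi g$ by a smooth function on $D\times S^N$ that agrees with it near $\partial D$ and is uniformly close to it, together with its first $x$-derivatives. For a close enough approximation these two values remain regular. By Ehresmann's theorem,
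$$C_\lambda=h_\lambda^{-1}[-3\varepsilon,0],\qquad\partial_0C_\lambda=h_\lambda^{-1}(-3\varepsilon)$$
form a smooth bundle of compact orientable cobordisms over $D$. This bundle is trivial, because $D$ is a disc.

Over $\partial D$, the function $h$ is a fibrewise Morse function on $C$. Its only critical point is $(0,1)$, and the negative eigenbundle there is $E^-$.

**Step 3: the fibre homotopy type.** For $\lambda\in\partial D$, the descending disc of the critical point is
$$\mathbb D_\lambda=\{(x,1):x\in E^-_\lambda,\ |x|^2\le\varepsilon\}.$$
By Morse theory, $\mathbb D_\lambda/\partial\mathbb D_\lambda\to C_\lambda/\partial_0C_\lambda$ is a homotopy equivalence. The targets form a trivial bundle.

If $q=1$, it follows that $E^-$ has the same rank at both endpoints, and we are done. If $q\ge2$, we obtain a map from the sphere bundle $S(E^-\oplus\mathbb R)$ to a trivial sphere bundle that is an equivalence on every fibre. By Dold's theorem, $S(E^-\oplus\mathbb R)$ is fibre homotopy trivial.

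**Step 4: conclusion.** Put $p=q-1\ge1$. If $p\equiv1,2\pmod 8$, apply (J). If $p\equiv3,5,6,7\pmod8$, then $\widetilde{KO}(S^p)=0$.

If $p=4j$, apply (T) to the trivial bundle $C|_{\partial D}$. Since $\zeta(2j+1)\neq0$, we get $[\operatorname{ch}(E^-\otimes\mathbb C)]_{4j}=0$. This characteristic class is injective on $\widetilde{KO}(S^{4j})\cong\mathbb Z$, so $E^-$ is stably trivial. ∎

## 4. Proof of Theorem A

**Lemma 5.** *Let $M$ be an isolated family in $\mathbb C^n$ over $D=D^q$, with $M_\lambda=i\mathbb R^n$ on $\partial D$. Then its Gauss map $\ell$ represents $0\in\pi_q(U/O)$.*

*Proof.* We convert $M$ into a family of gradient graphs.

Since $D$ is contractible, $\ell$ is freely homotopic to the constant map $\mathbb R^n$. Subdividing a homotopy gives maps
$$\ell=\gamma_0,\ \gamma_1,\ \dots,\ \gamma_{k+1}=\mathbb R^n$$
with $\gamma_{j+1}$ everywhere transverse to $i\gamma_j$. Put $W_{2j}=i\gamma_j$ and $W_{2j-1}=\gamma_j$. Then consecutive terms of the sequence $\ell,W_0,\dots,W_{2k},\mathbb R^n$ are transverse.

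Give $(\mathbb C^n)^{2k+1}$ the symplectic form $\sum_{j=0}^{2k}(-1)^j\omega_j$, and consider the Lagrangians
$$\begin{aligned}
M'_\lambda&=\{z_0\in M_\lambda,\ z_1=z_2,\ \dots,\ z_{2k-1}=z_{2k}\},\\
R&=\{z_0=z_1,\ \dots,\ z_{2k-2}=z_{2k-1},\ z_{2k}\in\mathbb R^n\},\\
W(\lambda)&=W_0(\lambda)\times\dots\times W_{2k}(\lambda).
\end{aligned}$$
The intersection $M'_\lambda\cap R$ is the diagonal copy of $M_\lambda\cap\mathbb R^n$. The plane $W(\lambda)$ is transverse both to $R$ and to $T_0M'_\lambda$. Over $\partial D$, the family $M'$ is a constant plane $R'$ transverse to $R$.

Put $N=(2k+1)n$. Choose a linear symplectic isomorphism $\Phi$ onto $\mathbb C^N$ that takes $(R,R')$ to $(\mathbb R^N,i\mathbb R^N)$. Then $\Phi M'$ is isolated. Its Gauss map differs from a stabilization of $\ell$ by a constant symplectic matrix. The symplectic group is connected, so the two maps $D/\partial D\to U/O$ are freely homotopic.

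Write $\Phi W(\lambda)=\{S_\lambda y+iy\}$ with $S_\lambda$ symmetric. The symplectic shears
$$\sigma_{\lambda,t}(x+iy)=x-tS_\lambda y+iy$$
fix $\mathbb R^N$. They therefore preserve isolatedness, transversality to $\mathbb R^N$ over $\partial D$, and the class of the Gauss map.

Since $\sigma_{\lambda,1}\Phi W(\lambda)=i\mathbb R^N$, the germ $\sigma_{\lambda,1}\Phi M'_\lambda$ is transverse to $i\mathbb R^N$. It is thus $\{x+i\nabla g_\lambda(x)\}$ for a continuous family of $C^2$ functions. This family satisfies the hypotheses of Proposition 4 on a small ball. By that proposition and Lemma 3, its Gauss map represents zero. ∎

**Theorem 6.** *Let $M$ be an isolated family over a compact connected polyhedron $\Lambda$, transverse to $\mathbb R^n$ over a nonempty subpolyhedron $\Lambda_0$. Then its Gauss map $\Lambda/\Lambda_0\to U/O$ is zero on all homotopy groups and on reduced rational homology.*

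*Proof.* Over $\Lambda_0$ we can write $M_\lambda=\{\nabla k_\lambda(y)+iy\}$. The functions $(1-t)k_\lambda$ extend $M$ to an isolated family over
$$\widehat\Lambda=\Lambda\cup\operatorname{Cone}(\Lambda_0)\simeq\Lambda/\Lambda_0,$$
equal to $i\mathbb R^n$ at the cone point. Pulling back along based maps from spheres and applying Lemma 5 proves the first assertion.

For the second assertion we use a universal parameter space. Let $\mathcal I_n$ be the simplicial set whose $p$-simplices are the isolated families in $\mathbb C^n$ over $\Delta^p$. Let $\mathcal I=\bigcup_n\mathcal I_n$, with inclusions $M\mapsto M\times i\mathbb R$ and base point $i\mathbb R^n$. This is a Kan complex, since a family over a horn extends by pullback along a retraction.

Let $\mathcal I^0$ be the base point component of the realization. The Gauss maps define a map
$$\gamma:\mathcal I^0\to U/O.$$
By the Kan property, every element of $\pi_q(\mathcal I^0)$ is represented by a family as in Lemma 5. So $\gamma$ is zero on homotopy groups.

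Next, $\mathcal I^0$ is an H-space. A linear isometric embedding $j:\mathbb R^n\to\mathbb R^m$ acts on isolated families by
$$M\mapsto j_{\mathbb C}M\times i(j\mathbb R^n)^\perp.$$
This action is compatible with composition, and a path of embeddings gives a simplicial homotopy. The product of two isolated families is isolated. Hence an isometry $\mathbb R^\infty\oplus\mathbb R^\infty\to\mathbb R^\infty$ defines a multiplication on $\mathcal I^0$.

Any two linear isometric embeddings $(\mathbb R^\infty)^r\to\mathbb R^\infty$ are joined by a path. So this multiplication is homotopy unital and homotopy associative. The same construction on linear Lagrangians gives the Whitney sum on $U/O$, and therefore $\gamma$ is an H-map.

By the Milnor–Moore theorem [MM, Appendix], the rational homology of a connected homotopy associative H-space is generated, as an algebra, by the image of the Hurewicz map. The algebra homomorphism $\gamma_*$ kills these generators. It therefore vanishes in all positive degrees.

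Finally, triangulate $\widehat\Lambda$ and order its vertices. The family $M$ then defines a map $\widehat\Lambda\to\mathcal I^0$ whose composite with $\gamma$ is its Gauss map. ∎

*Proof of Theorem A.* Suppose there is no bifurcation. By Lemma 2 and Theorem 6, $\mathfrak m(L,B)$ is zero on homotopy groups and on reduced rational cohomology. This proves (1). It also proves (2), because the Pontryagin character gives an isomorphism
$$KO^1(\Lambda,\Lambda_0)\otimes\mathbb Q\cong\bigoplus_jH^{4j+1}(\Lambda,\Lambda_0;\mathbb Q).$$

For the dimension estimate, let $m=\dim\Lambda$ and let $0\ne c\in H^d(\Lambda;\mathbb Q)$ be pulled back from $U/O$. We already know that $\mathrm{Bif}\neq\emptyset$. Suppose that $\dim\mathrm{Bif}<m-d$. Then $\dim\mathrm{Bif}\le m-2$, so $\Lambda\setminus\mathrm{Bif}$ is connected.

Every cycle in $\Lambda\setminus\mathrm{Bif}$ lies in a compact connected subpolyhedron of that set containing a point of $\Lambda_0$. By Lemma 2 and Theorem 6, $c$ vanishes on the cycle. Thus $c$ restricts to zero on $\Lambda\setminus\mathrm{Bif}$, and so $H_d(\Lambda,\Lambda\setminus\mathrm{Bif};\mathbb Q)\neq0$.

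By Alexander duality this group is the Čech cohomology $\check H^{m-d}(\mathrm{Bif})$ with coefficients in the rational orientation sheaf. That contradicts $\dim\mathrm{Bif}<m-d$. ∎

## 5. Proof of Theorem B

Take $n=\dim K_0$ and choose $e$ so that $P:K_0\to\mathbb R^n$ is an isomorphism. Then $\ell_0=\mathbb R^n$. On a small disc $D'$ about $0$, the map $e$ is admissible and $\ell_\lambda=\operatorname{graph}Q_\lambda$. These $Q_\lambda$ are the Lyapunov–Schmidt matrices. They satisfy $Q_0=0$ and are invertible for $\lambda\ne0$.

The first assertion now follows from Lemma 3 and Theorem A(1), applied to $(D',\partial D')$.

For the converse, note that the nondegenerate symmetric matrices with $k$ negative eigenvalues form a space homotopy equivalent to $\mathrm{Gr}_k(\mathbb R^n)$. If $k\ge q$ and $n-k\ge q$, then $\mathrm{Gr}_k(\mathbb R^n)\to BO$ is bijective on $\pi_{q-1}$. So $Q|_{\partial D'}$ is null-homotopic through nondegenerate symmetric matrices.

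**Step 1: extension of $Q$.** The pair
$$\bigl(D'\times[0,1]\setminus\{(0,0)\},\ (D'\setminus\{0\})\times\{0\}\bigr)$$
is homeomorphic to $(D^q,S^{q-1})\times(0,1]$. Hence $Q$ extends to a family of nondegenerate symmetric matrices $\widehat Q(\lambda,s)$, defined for $(\lambda,s)\neq(0,0)$. Multiply it by
$$\min\{1,\ (\|Q_\lambda\|+s)/\|\widehat Q(\lambda,s)\|\}.$$
It still equals $Q$ for $s=0$, and it now extends continuously by $0$ to $(0,0)$.

**Step 2: a potential.** Fix a small $\eta>0$. Subdividing each interval $[\frac1{m+1},\frac1m]$ finely gives a sequence $1=s_0>s_1>\cdots\to0$ such that $Q^j_\lambda=\widehat Q(\lambda,s_j)$ satisfies
$$\|Q^{j+1}_\lambda-Q^j_\lambda\|\le\eta\,\|(Q^j_\lambda)^{-1}\|^{-1}\qquad\text{for all }\lambda\in D'.$$
Moreover $Q^j\to Q$ uniformly.

Let $\vartheta$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$. Set $g_\lambda(0)=0$, and for $2^{-j-1}\le|x|\le2^{-j}$ put
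$$g_\lambda(x)=\tfrac12Q^j_\lambda x\cdot x+\tfrac12\vartheta(-\log_2|x|-j)\,(Q^{j+1}_\lambda-Q^j_\lambda)x\cdot x.$$
On this shell, with a constant $c$ depending only on $\vartheta$,
$$|x|^{-1}|\nabla g_\lambda(x)-Q^j_\lambda x|+\|D^2g_\lambda(x)-Q^j_\lambda\|\le c\,\|Q^{j+1}_\lambda-Q^j_\lambda\|.$$
It follows that $g$ is a continuous family of $C^2$ functions with $D^2g_\lambda(0)=Q_\lambda$. If $c\eta<1$, then $0$ is the only critical point of each $g_\lambda$.

**Step 3: the nonlinear problem.** Choose a cutoff $\rho(\lambda)$ supported in $D'$ and equal to $1$ near $0$. Define
$$F_\lambda(u)=L_\lambda u+\rho(\lambda)\,e\bigl(\nabla g_\lambda(Pu)-Q_\lambda Pu\bigr),\qquad G_\lambda=B_\lambda.$$
This is a variational problem with linearization $(L,B)$.

Let $u$ be a solution with $\rho(\lambda)=1$. Then $B_\lambda u=0$ and $L_\lambda u=ey$, where $y=Q_\lambda Pu-\nabla g_\lambda(Pu)$. So $Pu+iy\in\ell_\lambda$, which means $y=Q_\lambda Pu$. Hence $\nabla g_\lambda(Pu)=0$. This gives $Pu=0$ and $y=0$, and then $u=0$ by admissibility.

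Thus $0$ is not a bifurcation point. No other parameter is one, because the linearization is invertible there. ∎

## 6. Elliptic problems

### Proof of Theorem C

We work in Sobolev spaces of high order, with the $L^2$ pairing and $Z=0$. Choose an admissible $e$ that is an $L^2$-isometry onto a space of smooth functions. By elliptic regularity, $\ell$ does not depend on the Sobolev order. So, to compute it, we may regard the $L_\lambda$ as self-adjoint operators in $L^2$.

Complexify, let $\Pi=eP$ be the orthogonal projection onto the image of $e$, and put $\Pi_t=\Pi+t(1-\Pi)$ for $0\le t\le1$.

The operators $L_\lambda\pm i\Pi_t$ are Fredholm of index $0$, and they are injective. Indeed, if $v$ lies in the kernel, the imaginary part of $\langle(L_\lambda\pm i\Pi_t)v,v\rangle$ gives $\Pi_tv=0$. Then $L_\lambda v=0$ and $Pv=0$, so $v=0$. Therefore
$$\kappa_t=(L-i\Pi_t)(L+i\Pi_t)^{-1}=1-2i\,\Pi_t(L+i\Pi_t)^{-1}$$
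is a norm-continuous homotopy of families of invertible compact perturbations of the identity.

The family $\kappa_1$ is the Cayley transform of $L$. Up to sign it represents the analytic index of the self-adjoint family in $K^1(\Lambda)$.

The operator $\kappa_0$ is the identity modulo $e(\mathbb C^n)$. On that subspace it sends $y+ix$ to $y-ix$ for $x+iy\in\ell_\lambda$. If $\ell_\lambda=a\mathbb R^n$ with $a\in U(n)$, this is the matrix $-aa^{T}$. Hence the analytic index is, up to sign, the composite of $\mathfrak m(L)$ with the fixed map $U/O\to U$, $[a]\mapsto-aa^T$.

By the index theorem for self-adjoint elliptic families [APS, §3], the Chern character of the analytic index equals $\nu$, up to sign in each degree. So every component of $\nu$ is pulled back from $U/O$ by $\mathfrak m(L)$, and Theorem A applies. ∎

### A Dirichlet problem missed by the earlier invariants

Let $\Omega$ be a bounded smooth domain with first Dirichlet eigenvalue $\mu_1$. For $\lambda=(t,p)\in\mathbb R\oplus\mathbb H=\mathbb R^5$, let $\Gamma(\lambda)$ act on $(\mathbb H^2)^d=\mathbb R^{8d}$ by the matrix $\begin{pmatrix}t&p\\ \bar p&-t\end{pmatrix}$ on each factor. Consider
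$$-\Delta u-\mu_1u+\Gamma(\lambda)u+\nabla_uV(\lambda,x,u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,$$
where $V$ is any smooth function with $V=O(|u|^3)$.

Take $e$ to be multiplication by the normalized first eigenfunction. Then $Q_\lambda=\Gamma(\lambda)$. The bundle $E^-\to S^4$ is the sum of $d$ quaternionic Hopf bundles, so it is $d$ times a generator of $\widetilde{KO}(S^4)=\mathbb Z$. By Theorem B, **$\lambda=0$ is a bifurcation point for every $d\ge1$ and every $V$.**

Near $\lambda=0$, every path with invertible endpoints has zero spectral flow. The relative index bundle lies in $\widetilde{KO}(S^5)=0$. Finally, $J(E^-)\in\mathbb Z/24$ vanishes whenever $24\mid d$.

### The multiplicity of [P2]

**Corollary 7.** *Let $T_\lambda:H_1\to H_2$, $\lambda\in S^q$, be a continuous family of Fredholm operators between real Hilbert spaces, invertible at $\infty$. Assume $\operatorname{Ind}T\ne0$ in $\widetilde{KO}(S^q)$. Then every continuous family of $C^2$ functionals on $H_1\oplus H_2$, parametrized by $(\lambda,t)\in S^q\times[-1,1]$, of the form*
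$$\langle T_\lambda u,v\rangle+\tfrac t2\bigl(\|u\|^2-\|v\|^2\bigr)+o\bigl(\|u\|^2+\|v\|^2\bigr)$$
*has a bifurcation point.*

For the elliptic boundary value problems $T=(L,B)$ of [P2], the index computation in that paper shows that the hypothesis is exactly $\mu\ne0$.

*Proof.* Pull back to $D^q\times[-1,1]$. The Hessian is invertible on the boundary of this disc.

Over $D^q$ the family $T$ has an invertible parametrix, which can be contracted to a constant. So, keeping it invertible on $S^{q-1}$, we can deform $T$ to the direct sum of a constant isomorphism and square matrices $b_\lambda$ that are orthogonal on $S^{q-1}$. The map $b|_{S^{q-1}}$ is a clutching function for $\pm\operatorname{Ind}T$. Hence $\mathfrak m$ is the class of the graph of
$$\begin{pmatrix}t&b_\lambda^T\\ b_\lambda&-t\end{pmatrix}.$$

Over the boundary sphere, the negative eigenbundle is trivialized by the coordinate $v$ where $t\ge0$, and by $u$ where $t\le0$. On the equator it is $\{v=-b_\lambda u\}$. It therefore represents $\pm\operatorname{Ind}T\ne0$. Now apply Lemma 3 and Theorem A. ∎

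### Hamiltonian boundary value problems

Consider a continuous family of Hamiltonian systems in $\mathbb C^n$, with $C^2$ Hamiltonians and equilibrium $0$. Impose the boundary conditions $u(0)\in\ell_\lambda$ and $u(1)\in\mathbb R^n$, where $\ell:\Lambda\to\mathrm{Lag}(n)$ is continuous. Assume that one linearized problem is nondegenerate.

The time-one images of the planes $\ell_\lambda$ form a family of Lagrangian germs whose Gauss map is homotopic to $\ell$. By Theorem 6, bifurcation occurs whenever any higher Maslov class of $\ell$ in $H^{4j+1}(\Lambda;\mathbb Q)$ is nonzero. The case $j=0$ is the classical Maslov index criterion.
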